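# A short proof of the reduction principle for weighted Sobolev inequalities on convex cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drážný proved that an $m$-th order Sobolev inequality between rearrangement-invariant spaces on a weighted convex cone is equivalent to a one-dimensional Hardy inequality. We give a short proof of this theorem in full generality. It uses one average over translations, one truncation, and Tonelli's theorem. It needs no isoperimetric theorem, coarea formula, Pólya–Szegő inequality, or iteration theorem for optimal spaces. It yields a stronger, pointwise statement in which no function spaces appear. We also derive the optimal target and domain spaces.

## 1. Introduction

### 1.1. The theorem

Let $n\ge2$, and let $\Sigma\subseteq\mathbb R^n$ be a nonempty open convex cone with vertex at the origin. Let $w\colon\overline\Sigma\to[0,\infty)$ be continuous, not identically zero, and homogeneous of degree $\alpha>0$, with $w^{1/\alpha}$ concave in $\Sigma$. We also allow $w\equiv1$, $\alpha=0$. Put
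$$D=n+\alpha,\qquad d\mu=w\,dx,\qquad b=\mu\{x\in\Sigma:|x|<1\}.$$

For a function $g$ on $(\Sigma,\mu)$ or on $(0,\infty)$, let $g^*$ be the nonincreasing rearrangement of $|g|$, and let $g^{**}(t)=\frac1t\int_0^tg^*$.

We use rearrangement-invariant (r.i.) spaces in the sense of [2]. Thus an r.i. norm depends only on $g^*$, is monotone, and has the Fatou property. For each set $E$ of finite measure, it is finite on $\chi_E$ and dominates a positive multiple of $\int_E|g|$. We use the same letter for an r.i. space over $(\Sigma,\mu)$ and its representation over $(0,\infty)$, so $\|g\|_X=\|g^*\|_X$.

Let $V_0^m$ be the set of $u\in W^{m,1}_{\rm loc}(\Sigma)$ such that
$$\mu\{|\nabla^ju|>\lambda\}<\infty\qquad\text{for all }\lambda>0\text{ and }0\le j<m,$$
and let $V_0^mX=\{u\in V_0^m:|\nabla^mu|\in X\}$. Here $|\nabla^ju|$ is the Euclidean norm of the array $(\partial_{i_1}\cdots\partial_{i_j}u)$; other conventions change only constants. For measurable $f\colon(0,\infty)\to[0,\infty]$, put
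$$H_mf(t)=\int_t^\infty f(s)\,s^{m/D-1}\,ds .$$

**Theorem 1** (reduction principle; Drážný [6, Theorem 3.2]). *Let $1\le m<D$, and let $X,Y$ be r.i. spaces. Let $C_S,C_H\in[0,\infty]$ be the best constants in*
$$\|u\|_Y\le C_S\|\nabla^mu\|_X\qquad(u\in V_0^mX),\tag{S}$$
$$\|H_mf\|_Y\le C_H\|f\|_X\qquad(f\ge0).\tag{H}$$
*Then $C_S<\infty$ if and only if $C_H<\infty$.*

### 1.2. Earlier proofs

Reduction principles on bounded Euclidean domains are due to Edmunds, Kerman and Pick [7] and to Kerman and Pick [9]. Cianchi, Pick and Slavíková [4] derived such principles on spaces of finite measure from isoperimetric inequalities, by iterating optimal first-order embeddings. Mihula [13] treated $\mathbb R^n$.

The only proof of Theorem 1 in full generality that we know is that of [6], which follows the same scheme.

1. The isoperimetric theorem of Cabré, Ros-Oton and Serra [3] and the coarea formula give local absolute continuity of $u^*$ and a Pólya–Szegő inequality. (A shorter proof of the isoperimetric theorem, from the Borell–Brascamp–Lieb inequality, is in [14].)
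2. Optimal target spaces are constructed by duality and iterated. That nothing is lost follows from an imported norm inequality for iterated Hardy operators (compare [4, Theorem 9.5]).
3. Necessity of (H) is proved by computing the $m$-th derivatives of a radial $m$-fold integral and interpolating $m-1$ auxiliary operators.

The simplest related arguments that we know use truncation in the unweighted case. Martín, Milman and Pustylnik [11] obtain the reduction principle for $C_c^\infty(\mathbb R^n)$ when the lower Boyd index of $X$ exceeds $(m-1)/n$. Martín and Milman [10] remove the index condition for $m=1$, on domains of finite measure that support the Sobolev–Poincaré inequality. Recently, Martín and Ortiz [12] used relative rearrangements to prove a first-order pointwise estimate for Caffarelli–Kohn–Nirenberg inequalities.

### 1.3. What is new

Our contribution is a direct proof of the following pointwise form of Theorem 1. Write $f\prec g$ if $f^{**}\le g^{**}$ on $(0,\infty)$.

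**Theorem 2.** *Let $m\ge1$ and $A_m=mD^{m-1}\,9^m\,b^{-m/D}$.*

*(a) For every $u\in V_0^m$ there is a measurable $f\ge0$ on $(0,\infty)$ such that*
$$u^*\le A_m\,H_mf\qquad\text{and}\qquad f\prec|\nabla^mu| .$$

*(b) For every bounded measurable $f\ge0$ with compact support in $(0,\infty)$ there is $u\in C_c^\infty(\mathbb R^n)$ whose restriction to $\Sigma$ satisfies*
$$u^*\ge H_mf\qquad\text{and}\qquad|\nabla^mu|\prec c\,b^{m/D}f ,$$
*where $c$ depends only on $n$, $m$ and $D$.*

For $m=1$, part (a) is a known consequence of the Pólya–Szegő inequality. The main new point is that (a) passes from $m$ to $m+1$ by Tonelli's theorem, with an explicit formula for the new $f$. This replaces step 2 above, with no condition on $X$. Step 1 is replaced by Lemmas 4 and 5, which are proved from scratch and never differentiate $u^*$. Step 3 is replaced by one differentiation under the integral sign.

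Several ingredients are adapted from earlier work:

- Lemma 4 transfers the averaging argument of Coulhon and Saloff-Coste [5] from groups to the semigroup $\Sigma$.
- Lemma 5 uses Maz'ya's truncation at levels of $u^*$, as in [11]. Its function $h$ is a finite-difference substitute for the relative rearrangement of $|\nabla u|$.
- The bound $h\le|\nabla u|^{**}$ plays the role of the oscillation inequality of Kolyada and of Bastero, Milman and Ruiz (see [1]). That inequality is iterated in [11, 15] under index conditions. Operators like $Q$ in Section 3.3 occur in [10, 15].
- Superposing dilated bumps, as in Section 3.4, is a familiar way to build test functions.

## 2. Standard facts, and Theorem 1 from Theorem 2

We use the elementary properties of rearrangements from [2, Chapter 2]. In particular, $\{|g|>g^*(t)\}$ has measure at most $t$, and
$$t\,g^{**}(t)=\sup\Big\{\int_E|g|:\ E\text{ has measure at most }t\Big\}.\tag{1}$$
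Hence $g\mapsto g^{**}$ is subadditive. We also use the Hardy–Littlewood–Pólya principle [2, Chapter 2, Theorem 4.6]:
$$f\prec g\quad\Longrightarrow\quad\|f\|_X\le\|g\|_X\ \text{ for every r.i. space }X.\tag{2}$$

**Proof of Theorem 1, given Theorem 2.** For $u\in V_0^mX$, part (a) and (2) give
$$\|u\|_Y\le A_m\|H_mf\|_Y\le A_mC_H\|f\|_X\le A_mC_H\|\nabla^mu\|_X .$$
For $f$ and $u$ as in part (b), we have $u\in V_0^mX$ and
$$\|H_mf\|_Y\le\|u\|_Y\le C_S\|\nabla^mu\|_X\le c\,b^{m/D}C_S\|f\|_X .$$
For general $f\ge0$, apply this to $\min\{f,k\}\chi_{[1/k,k]}$ and let $k\to\infty$, using the Fatou property. Therefore
$$c^{-1}\,C_H\ \le\ b^{m/D}\,C_S\ \le\ mD^{m-1}9^m\,C_H .\tag{3}$$
∎

In [6] the constants are said to depend only on $m$ and $D$. By (3), they must also include the normalizing factor $b^{\pm m/D}$.

We will verify the relation $\prec$ by the following classical test. In it, each variable ranges over $(\Sigma,\mu)$ or over $(0,\infty)$.

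**Lemma 3.** *Let $K\ge0$ be measurable, with $\int K(\xi,\eta)\,d\xi\le1$ for all $\eta$ and $\int K(\xi,\eta)\,d\eta\le1$ for all $\xi$. If $g\ge0$ and $Tg(\xi)=\int K(\xi,\eta)g(\eta)\,d\eta$, then $Tg\prec g$.*

*Proof.* Fix $t>0$. We may assume that $\lambda=g^*(t)$ is finite. If $E$ has measure at most $t$, then $\psi=\int_EK(\xi,\cdot)\,d\xi$ satisfies $0\le\psi\le1$ and $\int\psi\le t$. So
$$\int_ETg=\int g\psi\le\int(g-\lambda)_++\lambda t=\int_0^tg^* .$$
Now apply (1). ∎

## 3. Proof of Theorem 2

We need two properties of $\mu$. First, put $\sigma(x)=b|x|^D$. By homogeneity,
$$\mu\{x\in\Sigma:\sigma(x)<t\}=t\qquad(t>0).\tag{4}$$

Second, if $x,y\in\Sigma$, then $x+y\in\Sigma$ and $w(x+y)\ge w(x)$. This is trivial if $w\equiv1$. Otherwise $\rho=w^{1/\alpha}$ is concave and $1$-homogeneous, so
$$\rho(x+y)=2\rho\big(\tfrac{x+y}2\big)\ge\rho(x)+\rho(y)\ge\rho(x).$$
A change of variables now gives
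$$\int_\Sigma g(x+y)\,d\mu(x)\le\int_\Sigma g\,d\mu\qquad(y\in\Sigma,\ g\ge0).\tag{5}$$

### 3.1. Averaging over translations

**Lemma 4.** *Let $t>0$ and $v\in W^{1,1}_{\rm loc}(\Sigma)$, with $\mu\{v\ne0\}\le t$. Then*
$$\int_\Sigma|v|\,d\mu\le2\,(2t/b)^{1/D}\int_\Sigma|\nabla v|\,d\mu .$$

*Proof.* Take a Borel representative of $v$. For each $y\in\Sigma$, absolute continuity on lines gives
$$|v(x+y)-v(x)|\le|y|\int_0^1|\nabla v(x+ry)|\,dr\qquad\text{for a.e. }x\in\Sigma.$$
Hence, by (5),
$$\int_\Sigma|v(x+y)-v(x)|\,d\mu(x)\le|y|\int_\Sigma|\nabla v|\,d\mu.\tag{6}$$

Let $B=\{y\in\Sigma:|y|<(2t/b)^{1/D}\}$, so that $\mu(B)=2t$. For fixed $x\in\Sigma$, (5) also gives $\mu\{y\in\Sigma:v(x+y)\neq0\}\le t$. Thus $v(x+y)=0$ for all $y$ in a subset of $B$ of measure at least $t$, and so
$$t\,|v(x)|\le\int_B|v(x+y)-v(x)|\,d\mu(y).$$
Integrate with respect to $d\mu(x)$, apply (6), and divide by $t$. ∎

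### 3.2. Truncation

We prove (a) for $\mathbb R^N$-valued functions $u$, for all $N$ at once. This lets us apply the induction hypothesis to $\nabla u$. Recall that if $u\in W^{1,1}_{\rm loc}$, then $|u|\in W^{1,1}_{\rm loc}$ and $|\nabla|u||\le|\nabla u|$ a.e.

**Lemma 5.** *For $u\in V_0^1$ and $t>0$, put*
$$G_t=\{x\in\Sigma:\ u^*(t)<|u(x)|<u^*(t/2)\},\qquad h(t)=\frac1t\int_{G_t}|\nabla u|\,d\mu .$$
*Then*
$$\text{(i) }\ u^*\le A_1H_1h,\qquad\text{(ii) }\ h\le|\nabla u|^{**},\qquad\text{(iii) }\ h\prec|\nabla u| .$$

*Proof.* (i) The function $u$ is finite a.e., and the sets $\{|u|>\lambda\}$, $\lambda>0$, have finite measure. So $u^*$ is finite and tends to $0$ at infinity. Put
$$\delta(t)=u^*(t/2)-u^*(t),\qquad v=\min\{(|u|-u^*(t))_+,\ \delta(t)\}.$$
Then $\mu\{v\neq0\}\le t$, and $v^*=\delta(t)$ on $(0,t/2)$. By the chain rule for truncations, $|\nabla v|\le|\nabla u|\chi_{G_t}$ a.e. Lemma 4 therefore gives
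$$\tfrac t2\,\delta(t)\le2(2t/b)^{1/D}\,t\,h(t),\qquad\text{that is,}\qquad\delta(t)\le4(2t/b)^{1/D}h(t).$$
Since $u^*$ tends to $0$ at infinity, the integral of $\delta(s)/s$ telescopes:
$$u^*(t)\log2\le\int_{t/2}^tu^*(s)\frac{ds}s=\int_t^\infty\delta(s)\frac{ds}s\le4(2/b)^{1/D}H_1h(t).$$
This proves (i), because $D\ge2$ and $4\sqrt2/\log2<9$.

(ii) This follows from (1), since $\mu(G_t)\le t$.

(iii) Apply Lemma 3 to the kernel $t^{-1}\chi_{G_t}(x)$. Its integral in $x$ is $\mu(G_t)/t\le1$. If $x\in G_s\cap G_t$, then $u^*(s)<u^*(t/2)$, so $t<2s$. Hence $\{t:x\in G_t\}$ lies in an interval $[\tau,2\tau]$ with $\tau>0$, and the integral in $t$ is at most $\log2$. ∎

### 3.3. Proof of (a)

The case $m=1$ is Lemma 5 (i) and (iii).

Assume (a) for $m$, and let $u\in V_0^{m+1}$. Since $\nabla u\in V_0^m$, there is $g\ge0$ with
$$|\nabla u|^*\le A_mH_mg\qquad\text{and}\qquad g\prec|\nabla^{m+1}u|.$$
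Put $\beta=m/D$ and define
$$Qg(t)=\beta\,t^{-\beta-1}\int_0^tg(s)s^\beta\,ds,\qquad f=\frac{m\,g+Qg}{m+1}.$$
The kernel of $Q$ has integral $\beta/(\beta+1)$ in $s$ and integral $1$ in $t$. So $Qg\prec g$ by Lemma 3, and hence $f\prec g\prec|\nabla^{m+1}u|$.

Let $h$ be as in Lemma 5. By (ii) and Tonelli's theorem,
$$h(t)\le\frac{A_m}t\int_0^tH_mg(s)\,ds=A_m\Big(H_mg(t)+\frac Dm\,t^\beta Qg(t)\Big).\tag{7}$$
We apply $H_1$ to (7). By definition, $H_1(t^\beta Qg)=H_{m+1}Qg$. By Tonelli's theorem again,
$$H_1H_mg(t)=D\int_t^\infty g(s)s^{\beta-1}\big(s^{1/D}-t^{1/D}\big)\,ds\le D\,H_{m+1}g(t).$$
So (i) gives
$$u^*\le A_1H_1h\le A_1A_mD\;H_{m+1}\Big(g+\frac{Qg}m\Big)=A_{m+1}H_{m+1}f .$$
∎

This also shows why no condition on $X$ is needed. The averaging operator in (ii) is unbounded on $L^1$. In (7), however, it acts on $H_mg$ rather than on $g$, and it produces only $Q$, which is bounded on every r.i. space.

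### 3.4. Proof of (b)

Fix $\phi\in C_c^\infty(\mathbb R^n)$ such that $\phi\ge0$, $\phi(z)=1$ for $|z|\le1$, and $\phi(z)=0$ for $|z|^D\ge2$. Let $c=\sup|\nabla^m\phi|$, and put
$$u(x)=\int_0^\infty f(s)\,s^{m/D-1}\,\phi\big((b/s)^{1/D}x\big)\,ds .$$
Then $u\in C_c^\infty(\mathbb R^n)$. The last factor equals $1$ for $s\ge\sigma(x)$, so $u(x)\ge H_mf(\sigma(x))$. Since $H_mf$ is continuous and nonincreasing, (4) gives $u^*\ge H_mf$.

The derivative $\nabla^m\phi(z)$ vanishes unless $1<|z|^D<2$. Differentiating under the integral sign, we get
$$|\nabla^mu(x)|\le c\,b^{m/D}\int_{\sigma(x)/2}^{\sigma(x)}f(s)\,\frac{ds}s .$$
The kernel $s^{-1}\chi_{\{s<\sigma(x)<2s\}}$ has integral at most $\log2$ in $s$. By (4), it has integral $1$ in $x$. Lemma 3 gives $|\nabla^mu|\prec c\,b^{m/D}f$. ∎

This completes the proofs of Theorems 2 and 1.

**Remark.** Of the norm of $Y$ we used only monotonicity, positive homogeneity and the Fatou property. So Theorem 1 and (3) remain true with $N(u^*)$ and $N(H_mf)$ on the left of (S) and (H), for any functional $N$ with these three properties. An example is $N(g)=\|\omega g\|_{L^q(0,\infty)}$, for any $0<q\le\infty$ and any weight $\omega$.

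## 4. The optimal spaces

For completeness we derive the two optimality theorems [6, Theorems 3.8 and 3.9]. The norms below are those of [4, 8, 13]. Let $1\le m<D$, and put
$$\beta=m/D,\qquad Rg(t)=t^\beta g^{**}(t),\qquad\varphi_Y(t)=\|\chi_{(0,t)}\|_Y .$$
Write $X'$ for the associate space of $X$. We say that (S) holds if $C_S<\infty$.

**Corollary 6.**

*(a) Let $X$ be an r.i. space. If $t^{\beta-1}\chi_{(1,\infty)}\in X'$, then $\|g\|_Z=\|Rg\|_{X'}$ is an r.i. norm, and (S) holds for an r.i. space $Y$ if and only if $Z'\hookrightarrow Y$. Otherwise (S) holds for no $Y$.*

*(b) Let $Y$ be an r.i. space. If $M=\sup_{t\ge1}t^{\beta-1}\varphi_Y(t)<\infty$, then*
$$\|f\|_U=\sup\{\|H_mh\|_Y:\ h\ge0,\ h^*=f^*\}$$
*is an r.i. norm, and (S) holds for an r.i. space $X$ if and only if $X\hookrightarrow U$. Otherwise (S) holds for no $X$.*

*For the pairs $(X,Z')$ and $(U,Y)$ we have $C_S\le A_m$.*

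*Proof.* We use three more standard facts from [2, Chapters 1 and 2]:

- $Y''=Y$, and $Y'\hookrightarrow Z$ if and only if $Z'\hookrightarrow Y$.
- $\|f\|_Y=\sup_{\|g\|_{Y'}\le1}\int_0^\infty f^*g^*$.
- For a.e. finite $f,\psi\ge0$ on $(0,\infty)$, we have $\sup\{\int h\psi:\ h\ge0,\ h^*=f^*\}=\int f^*\psi^*$ (resonance, [2, Chapter 2, Theorem 2.7]).

Since $H_mf$ is nonincreasing, the second fact and Tonelli's theorem give
$$\|H_mf\|_Y=\sup_{\|g\|_{Y'}\le1}\int_0^\infty g^*\,H_mf=\sup_{\|g\|_{Y'}\le1}\int_0^\infty f\,Rg .\tag{8}$$

(a) By (8),
$$C_H=\sup_{\|g\|_{Y'}\le1}\|Rg\|_{X'}.\tag{9}$$
If (S) holds for some $Y$, then Theorem 1 and (9) give $R\chi_{(0,1)}\in X'$. This function equals $t^{\beta-1}$ for $t>1$, so the condition is necessary.

Now assume the condition. The functional $\|\cdot\|_Z$ inherits homogeneity, subadditivity, monotonicity and the Fatou property from $g\mapsto g^{**}$ and $\|\cdot\|_{X'}$. If $E$ has measure $a\in(0,\infty)$, then
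$$R\chi_E\le\chi_{(0,1]}+a\,t^{\beta-1}\chi_{(1,\infty)}\in X',\qquad\|g\|_Z\ge\|t^\beta\chi_{(0,a)}\|_{X'}\cdot\frac1a\int_E|g| .$$
So $\|\cdot\|_Z$ is an r.i. norm. By (9), $C_H$ is the norm of the embedding $Y'\hookrightarrow Z$, and it equals $1$ for $Y=Z'$. Now apply (3).

(b) For $t\ge1$ we have $H_m\chi_{(t,t+1)}\ge(2t)^{\beta-1}\chi_{(0,t)}$. Hence $(2t)^{\beta-1}\varphi_Y(t)\le C_H\varphi_X(1)$, and by Theorem 1 the condition $M<\infty$ is necessary.

Now assume $M<\infty$. By (8) and resonance,
$$\|f\|_U=\sup_{\|g\|_{Y'}\le1}\int_0^\infty f^*\,(Rg)^* .$$
(Both sides are infinite if $f$ is not a.e. finite.) Since $(Rg)^*$ is nonincreasing, each integral on the right is a positive superposition of the functionals $f\mapsto\int_0^af^*$, $0<a\le\infty$. So $\|\cdot\|_U$ is homogeneous, subadditive and monotone, and has the Fatou property.

Fix any $g$ with $\|g\|_{Y'}=1$. Then $Rg>0$ everywhere, so $(Rg)^*(a)>0$ for all $a\in(0,\infty)$, and
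$$\|f\|_U\ge(Rg)^*(a)\int_0^af^*.$$
Finally, if $\|g\|_{Y'}\le1$, Hölder's inequality gives
$$Rg(t)\le t^{\beta-1}\varphi_Y(t)\le M\max\{t^{\beta-1},1\}.$$
Hence $\|\chi_{(0,a)}\|_U\le M(1/\beta+a)$, and $\|\cdot\|_U$ is an r.i. norm.

Since $X$ is rearrangement invariant, $C_H$ is the norm of the embedding $X\hookrightarrow U$, and it equals $1$ for $X=U$. Now apply (3). ∎

These norms are computed for Lorentz–Karamata spaces in [6, Section 4]. We do not revisit those one-dimensional computations.
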